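\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}
\title{Growth of orthogonal exponentials for the integral self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-affine measure, Orthogonal exponentials, Beurling dimension, Zeros.}
\subjclass[2020]{Primary 28A80; Secondary 42C05, 11B37.}

\begin{abstract}
In this paper, we determine which self-affine measures $\mu_{M,D}$, with
$M\in M_d(\Z)$ expanding and $D\subset\Z^d$ finite, admit orthogonal
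exponentials whose frequencies have positive Beurling dimension. This
happens if and only if $\hat\mu_{M,D}$ vanishes somewhere on $\Z^d$. In
the absence of such a zero, an orthogonal set of frequencies of diameter
$R$ has at most $\exp(C\sqrt{\log R\log\log R})$ elements. No condition is
imposed on the dimension, on the overlaps, or on the shape of the zero set
of the mask polynomial. If that zero set is covered by rational
hyperplanes with denominator $p$ and $\gcd(\det(M),p)=1$, then the bound
improves to $(\log R)^C$, and growth of this order does occur.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\in M_d(\Z)$ be an expanding matrix, so that each eigenvalue of $M$
lies outside the closed unit disc, and let $D\subset\Z^d$ be a finite
digit set. By \cite{Hut}, the maps $\phi_a(x)=M^{-1}(x+a)$, $a\in D$,
determine a unique compactly supported probability measure with
\begin{equation}\label{eq1.1}
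\mu=\mu_{M,D}=\frac1{\#D}\sum_{a\in D}\mu\circ\phi_a^{-1},
\end{equation}
called an \emph{integral self-affine measure}. We say that
$\Lambda\subset\R^d$ is \emph{orthogonal} if the functions
$e^{2\pi i\langle\lambda,x\rangle}$, $\lambda\in\Lambda$, are pairwise
orthogonal in $L^2(\mu)$, and that $\Lambda$ is a \emph{spectrum} if they
are also complete.

How large an orthogonal set can be depends on the arithmetic of $(M,D)$.
Jorgensen and Pedersen \cite{JP} found a spectrum for the quarter Cantor
measure, while for the middle third Cantor measure no orthogonal set has
three elements. Dutkay and Jorgensen \cite{DJ} bounded the cardinality of
orthogonal sets when the zeros of the mask polynomial lie in a finite
invariant subset of the torus which avoids the origin. In the plane, Liu,
Dong and Li \cite{LDL} obtained the bound $p^2$, sharp for prime $p$, when
these zeros lie in $p^{-1}\Z^2$ and $\gcd(\det(M),p)=1$. For a general
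digit set, Li \cite{Li} conjectured that $\mu_{M,D}$ has only finite
orthogonal sets, and hence no spectrum, whenever
\begin{equation}\label{eq1.2}
\#D\ \text{is not a sum of primes dividing}\ \det(M),
\end{equation}
repetitions being allowed; see \cite{NS} for recent work on this
conjecture. The difficulty is that for $d\ge2$ the zero set is often
infinite and contains irrational points, so that one cannot pass to a
finite group.

The usual measure of size for an infinite set of frequencies is the
\emph{Beurling dimension}
\[
\dim_B\Lambda=\limsup_{R\to\infty}\ \sup_{x\in\R^d}
\frac{\log\#(\Lambda\cap B(x,R))}{\log R}.
\]
For self-similar measures with the open set condition, Dutkay, Han, Sun
and Weber \cite{DHSW} proved that the Beurling dimension of a Bessel
sequence of exponentials is at most the Hausdorff dimension of the
support. Dutkay, Han and Weber \cite{DHW} constructed Bessel sequences of
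positive Beurling dimension, even for the middle third Cantor measure.
Thus an upper bound which sees the arithmetic of $(M,D)$ has to use exact
orthogonality. In this paper we decide, for every pair $(M,D)$, whether
there is an orthogonal set of positive Beurling dimension. We first fix
some notation. Let
\[
m_D(x)=\frac1{\#D}\sum_{a\in D}e^{2\pi i\langle a,x\rangle},\qquad
\hat\mu(\xi)=\int e^{2\pi i\langle x,\xi\rangle}\,d\mu(x),
\]
let $\mathcal Z(f)$ be the set of zeros of $f$ in $\R^d$, and put
\begin{equation}\label{eq1.3}
N_\mu(R)=\sup\{\#\Lambda:\ \Lambda\ \text{is orthogonal and}\
\operatorname{diam}\Lambda\le R\}.
\end{equation}

\begin{thm}\label{th1.1}
Let $M\in M_d(\Z)$ be expanding, let $D\subset\Z^d$ be finite, and let
$\mu$ and $N_\mu$ be given by \eqref{eq1.1} and \eqref{eq1.3}. There are
$c,C>0$, depending only on $M$ and $D$, such that the following hold for
all large $R$.
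\begin{itemize}
\item[(i)] If $\mathcal Z(\hat\mu)\cap\Z^d\ne\emptyset$, then
$N_\mu(R)\ge R^c$, and some orthogonal set $\Lambda\subset\Z^d$ has
$\dim_B\Lambda>0$.
\item[(ii)] If $\mathcal Z(\hat\mu)\cap\Z^d=\emptyset$, then
\[
N_\mu(R)\le\exp\big(C\sqrt{\log R\,\log\log R}\,\big),
\]
and every orthogonal set $\Lambda\subset\R^d$ has $\dim_B\Lambda=0$.
\end{itemize}
\end{thm}

Part (i) is the familiar construction of \cite{JP}; the content of the
theorem is (ii). Condition \eqref{eq1.2} places us in the second case.

\begin{cor}\label{th1.2}
If \eqref{eq1.2} holds, then the conclusions of Theorem \ref{th1.1}(ii)
hold.
\end{cor}

One cannot expect a constant bound here: Example \ref{ex4.2} satisfies
\eqref{eq1.2} and has $N_\mu(R)\ge c\log R$. For zero sets of a rational
kind, logarithmic growth is the worst that can happen. The hypothesis of
the next theorem extends that of \cite{LDL} from finite zero sets to zero
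sets of any dimension.

\begin{thm}\label{th1.3}
In the setting of Theorem \ref{th1.1}, let $p\ge2$ be an integer with
$\gcd(\det(M),p)=1$. Suppose that for some finite set $F\subset\Z^d$,
\begin{equation}\label{eq1.4}
\mathcal Z(m_D)\subset\bigcup_{u\in F}
\{x\in\R^d:\langle u,x\rangle\in p^{-1}\Z\setminus\Z\}.
\end{equation}
Then there is $C>0$ such that $N_\mu(R)\le(\log R)^C$ for all large $R$.
\end{thm}

We do not know whether the bound $(\log R)^C$ holds in the full generality
of Theorem \ref{th1.1}(ii). Our results concern growth only. They do not
decide whether an infinite orthogonal set exists, and they do not by
themselves exclude a spectrum, since spectra of Beurling dimension zero
exist \cite{DHL}.

Section 2 contains a $p$-adic lemma and a structure result for the common
zeros of many dilates of the mask polynomial. Theorem \ref{th1.1},
Corollary \ref{th1.2} and Theorem \ref{th1.3} are proved in Section 3. In
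Section 4 we treat small digit sets and the Sierpinski measures, and give
the example mentioned above.

\section{Preliminaries}

We begin with the Fourier transform. With $M^*$ denoting the transpose of
$M$, \eqref{eq1.1} gives
$\hat\mu(\xi)=\prod_{j\ge1}m_D(M^{*-j}\xi)$, and $\Lambda$ is orthogonal
exactly when $\hat\mu(\lambda-\lambda')=0$ for all distinct
$\lambda,\lambda'\in\Lambda$.

Fix an integer $p\ge2$ prime to $\det(M)$. For Theorem \ref{th1.3} we take
the given $p$, and for Theorem \ref{th1.1} any choice will do. As in
\cite{LDL}, coprimality makes $M$ invertible modulo $p$. It is then
invertible modulo $p^2$, so $M^\ell\equiv I\pmod{p^2}$ for some
$\ell\ge1$. Put $m(x)=\prod_{i=0}^{\ell-1}m_D(M^{*i}x)$, group the factors
of $\hat\mu$ in blocks of length $\ell$, and rename $M^\ell$ as $M$. In
proving the upper bounds we may therefore assume that
\begin{equation}\label{eq2.1}
M\equiv I\pmod{p^2},\qquad
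\hat\mu(\xi)=\prod_{j=1}^\infty m(M^{*-j}\xi),
\end{equation}
where $m$ is a $\Z^d$-periodic trigonometric polynomial with $m(0)=1$. If
\eqref{eq1.4} holds for $m_D$, then it holds for $m$ with the finite set
$\bigcup_{0\le i<\ell}M^iF$, formed with the original matrix.

\begin{de}\label{de2.1}
A set $\Lambda\subset\R^d$ has \emph{depth $n$} if for all distinct
$\lambda,\lambda'\in\Lambda$ there is $j\in\{1,\dots,n\}$ with
$m(M^{*-j}(\lambda-\lambda'))=0$.
\end{de}

The product in \eqref{eq2.1} vanishes only if one of its factors does.
Moreover $m$ has no zero near the origin, and $\|M^{*-j}\|$ decays
exponentially. Hence there is $C_0$ such that, for large $R$,
\begin{equation}\label{eq2.2}
\text{every orthogonal set of diameter at most $R$ has depth }
\lceil C_0\log R\rceil.
\end{equation}

The first lemma uses Skolem's $p$-adic method, as in the proof of the
Skolem--Mahler--Lech theorem \cite{Lech}.

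\begin{lemma}\label{le2.2}
Let $q$ be a prime, let $A\in M_k(\Z)$ satisfy $A\equiv I\pmod{q^2}$, let
$u\in\Z^k$, and put $\mathcal L=\Z[A]u$. There is an integer $\kappa\ge1$
with the following property. If $J\subset\{0,\dots,n\}$ and $\#J>\kappa$,
then the group $\mathcal L_J$ generated by $\{A^ju:j\in J\}$ has finite
index in $\mathcal L$, and the largest power of $q$ dividing this index is
at most $n^{\kappa k}$.
\end{lemma}

\begin{proof}
Since $A\equiv I\pmod{q^2}$, for $z\in\Z_q$ we have
\[
A^zu=\exp(z\log A)u=\sum_{i\ge0}z^iu_i,\qquad
u_i=\frac{(\log A)^iu}{i!}\in\mathcal L\otimes\Q_q,
\]
and $u_i\to0$. Choose $\kappa\ge1$ so that
$u_i\in q(\mathcal L\otimes\Z_q)$ for $i>\kappa$.

Let $\varphi:\mathcal L\to\Z$ be a surjective homomorphism, extended
$\Q_q$-linearly, and let
$f(z)=\varphi(A^zu)=\sum_i\varphi(u_i)z^i$. The vectors $A^ju$, $j\ge0$,
generate $\mathcal L$, so $f$ takes a unit value. Thus
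$b=\max_i|\varphi(u_i)|_q\ge1$, and the maximum is attained only at
indices $i\le\kappa$. By the $q$-adic Weierstrass preparation theorem,
there is a monic polynomial $g$ of degree at most $\kappa$ with
$|f(z)|_q=b\,|g(z)|_q$ on $\Z_q$. Distinct elements of $J$ have $q$-adic
distance at least $1/n$, so each root of $g$ is at distance less than
$1/n$ from at most one of them. Since $\#J>\kappa$, we obtain
\begin{equation}\label{eq2.3}
|\varphi(A^ju)|_q\ge n^{-\kappa}\quad\text{for some }j\in J.
\end{equation}
By the Smith normal form, there are a basis $\{\varphi_i\}$ of
$\operatorname{Hom}(\mathcal L,\Z)$ and integers $d_i\ge0$ such that
$\mathcal L_J=\{v\in\mathcal L:\varphi_i(v)\in d_i\Z\text{ for all }i\}$.
Now \eqref{eq2.3} gives $|d_i|_q\ge n^{-\kappa}$ for each $i$, and the
index is $\prod_id_i$.
\end{proof}

\begin{lemma}\label{le2.3}
Assume \eqref{eq2.1}. For each $e\in\Z^d$ there is an integer $\kappa(e)$
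with the following property. Let $W\subset\Q^d$ be a subspace and let $J$
be a finite set of more than $\kappa(e)$ nonnegative integers. If
$M^je-M^{j'}e\in W$ for all $j,j'\in J$, then $\Q[M]e\subset W$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{le2.2} with a prime $q\mid p$,
$A=\operatorname{diag}(M,1)$ and $u=(e,1)$. It shows that each $M^ie$,
$i\ge0$, is a rational linear combination of the vectors $M^je$, $j\in J$,
with coefficients adding up to $1$. Hence $(M-I)M^ie\in W$ for all
$i\ge0$. Since $M$ is expanding, $M-I$ maps $\Q[M]e$ onto itself.
\end{proof}

We also need a consequence of Ax's theorem, known as the weak form of the
conjecture on intersections with tori. It is due to Zilber \cite{Zil}; see
also Bombieri, Masser and Zannier \cite{BMZ}. We quote the version for
families.

\begin{lemma}[{\cite[Theorem 4.6]{Kir}}]\label{le2.4}
Let $S$ be a complex algebraic torus of positive dimension, and let
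$\{Y_c\}$ be an algebraic family of subvarieties of $S$. There is a finite
set of proper algebraic subgroups of $S$ with the following property. For
every $c$ and every subtorus $T$ of $S$, each irreducible component $X$ of
$Y_c\cap T$ with
\[
\dim X>\dim Y_c+\dim T-\dim S
\]
is contained in a coset of one of these subgroups.
\end{lemma}

Let $G=(\C^*)^d$. For $x\in G$ and $u\in\Z^d$ write
$x^u=x_1^{u_1}\cdots x_d^{u_d}$, and let $\sigma:G\to G$ be the
endomorphism with $\sigma(x)^u=x^{Mu}$. For $\xi\in\R^d$ put
$\ee(\xi)=(e^{2\pi i\xi_1},\dots,e^{2\pi i\xi_d})$. Then
\[
\sigma(\ee(\xi))=\ee(M^*\xi),\qquad m(\xi)=P(\ee(\xi))
\]
for a Laurent polynomial $P$. A subspace $U\subset\Q^d$ defines the
subtorus
\[
H_U=\{x\in G:x^u=1\text{ for all }u\in U\cap\Z^d\}.
\]
We call $U$ \emph{invariant} if $MU=U$. In that case $\sigma(H_U)=H_U$.

The following proposition is the key step. It says that a variety on which
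many dilates of $P$ vanish can be enlarged to a coset of an invariant
subtorus, taken from a finite list, on which one of them still vanishes.

\begin{pro}\label{pr2.5}
Assume \eqref{eq2.1}. There are an integer $K$ and a finite family
$\mathcal U$ of invariant subspaces of $\Q^d$ with the following property.
Let $V\subset G$ be an irreducible subvariety, let $J$ be a set of $K$
nonnegative integers, and let $y_j\in G$ satisfy
\[
P(y_j\sigma^j(x))=0\qquad(x\in V,\ j\in J).
\]
Then there are $U\in\mathcal U$ and $j\in J$ such that $V$ lies in a coset
of $H_U$, and $P(y_j\sigma^j(x))=0$ for every $x$ in that coset.
\end{pro}

\begin{proof}
We first construct $\mathcal U$ and $K$. Let $s=d+1$. For an invariant
subspace $U\ne\Q^d$, apply Lemma \ref{le2.4} to $S=H_U^s$ and the family
\[
Y_c=\{(z_1,\dots,z_s)\in H_U^s:P(c_iz_i)=0\text{ for }1\le i\le s\},
\qquad c\in G^s.
\]
For each of the resulting subgroups choose a nontrivial character of $S$
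which is trivial on it. Such a character has the form
$z\mapsto z_1^{e_1}\cdots z_s^{e_s}$, where $e_1,\dots,e_s\in\Z^d$ do not
all lie in $U$. Let $\Phi_U$ be the finite set of tuples $(e_1,\dots,e_s)$
so chosen. A \emph{successor} of $U$ is a subspace $U+\Q[M]e$, where
$e\notin U$ is an entry of a tuple in $\Phi_U$. It is invariant and
strictly larger than $U$. Let $\mathcal U$ consist of $\{0\}$ and its
iterated successors; this is a finite family. Let $\kappa$ be the largest
of the numbers $\kappa(e)$ in Lemma \ref{le2.3} for the finitely many
vectors $e$ which have occurred. Choose an integer $B$ with
$B>\kappa\,\#\Phi_U$ for all $U\in\mathcal U\setminus\{\Q^d\}$, and put
$K=sB$.

Now let $V$, $J$ and $y_j$ be given. Let $W\subset\Q^d$ be the span of all
$u\in\Z^d$ for which $x^u$ is constant on $V$. For $u\in W\cap\Z^d$, a
power of $x^u$ is constant on $V$, and so is $x^u$ itself because $V$ is
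irreducible. Choose $U\in\mathcal U$ maximal subject to $U\subset W$, and
write $H=H_U$. Then $V\subset x_0H$ for any $x_0\in V$. If $U=\Q^d$, this
coset is the single point $V$ and there is nothing to prove. So assume
$h=\dim H\ge1$.

Put $c_j=y_j\sigma^j(x_0)$, so that $y_j\sigma^j(x_0H)=c_jH$. Suppose, for
a contradiction, that none of the functions $z\mapsto P(c_jz)$, $j\in J$,
vanishes identically on $H$. Split $J$ into sets $J_1,\dots,J_s$ of size
$B$, and take any $(j_1,\dots,j_s)\in J_1\times\dots\times J_s$. The
variety $Y=Y_{(c_{j_1},\dots,c_{j_s})}$ has dimension $s(h-1)$. The
homomorphism
\[
\psi:H\to H^s,\qquad\psi(z)=(\sigma^{j_1}(z),\dots,\sigma^{j_s}(z)),
\]
has as image a subtorus $T$ of dimension $h$, and the irreducible set
$\psi(x_0^{-1}V)$ lies in $Y\cap T$. Since
\[
\dim Y+\dim T-\dim H^s=h-s<0,
\]
Lemma \ref{le2.4} applies to every component of $Y\cap T$. Hence one of
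the chosen characters is constant on $\psi(x_0^{-1}V)$. In other words,
\begin{equation}\label{eq2.4}
M^{j_1}e_1+\dots+M^{j_s}e_s\in W
\end{equation}
for some $(e_1,\dots,e_s)\in\Phi_U$.

A single tuple $(e_1,\dots,e_s)$ satisfies \eqref{eq2.4} for at least
$B^s/\#\Phi_U$ choices of $(j_1,\dots,j_s)$. Fix $i$ with $e_i\notin U$.
At least $B/\#\Phi_U>\kappa$ of these choices agree in all coordinates
other than the $i$th. Subtracting the corresponding relations
\eqref{eq2.4} and using Lemma \ref{le2.3}, we get $\Q[M]e_i\subset W$.
Thus $W$ contains a successor of $U$, contrary to the maximality of $U$.
\end{proof}

\section{The proofs of the main theorems}

We first deduce from Proposition \ref{pr2.5} that a large orthogonal set
has a large subset which is closer to lying in a coset of $\Z^d$. Theorem
\ref{th1.1} follows by iteration. Theorem \ref{th1.3} is proved last and
needs only Lemma \ref{le2.2}. In both arguments, nested subsets are
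selected as in the proof of Ramsey's theorem by Erd\H os and Szekeres
\cite{ES}.

We enlarge $\mathcal U$ to a finite family of invariant subspaces which is
closed under sums; Proposition \ref{pr2.5} remains true. Call
$\Lambda\subset\R^d$ \emph{$U$-integral} if
$\langle u,\lambda-\lambda'\rangle\in\Z$ for all $u\in U\cap\Z^d$ and all
$\lambda,\lambda'\in\Lambda$.

\begin{pro}\label{pr3.1}
Assume \eqref{eq2.1} and $\mathcal Z(\hat\mu)\cap\Z^d=\emptyset$. There is
$C_1>0$ such that the following holds for all $n\ge2$, with
$E_n=\exp(C_1\sqrt{n\log n})$. Let $U_0\in\mathcal U$, and let $\Lambda$
be a finite $U_0$-integral set of depth $n$ with $\#\Lambda\ge E_n$. Then
for some $U_1\in\mathcal U$ with $U_1\supsetneq U_0$, the set $\Lambda$
has a $U_1$-integral subset with at least $\#\Lambda/E_n$ elements.
\end{pro}

\begin{proof}
Let $r$ be the number of terms of $m$, and put
\[
L=\lceil\sqrt{n\log n}\,\rceil,\qquad k=rK\lceil n/L\rceil .
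\]
Both $L$ and $k\log(2n)$ are $O(\sqrt{n\log n})$. In particular we may
take $C_1$ so large that $E_n\ge(2n)^k$.

(i) We first find many equations at nearby scales. Put
$\Lambda_0=\Lambda$. Given $\Lambda_{i-1}$, where $1\le i\le k$, pick any
$\lambda_i\in\Lambda_{i-1}$. By the pigeonhole principle there are
$j_i\in\{1,\dots,n\}$ and
$\Lambda_i\subset\Lambda_{i-1}\setminus\{\lambda_i\}$ such that
\begin{equation}\label{eq3.1}
m(M^{*-j_i}(\lambda-\lambda_i))=0\quad(\lambda\in\Lambda_i),\qquad
\#\Lambda_i\ge\frac{\#\Lambda_{i-1}-1}{n}\ge\frac{\#\Lambda_{i-1}}{2n}.
\end{equation}
Here $\#\Lambda_{i-1}\ge2$ at every step, because $\#\Lambda\ge(2n)^k$.

No value $j$ occurs more than $r$ times among $j_1,\dots,j_k$. Indeed,
consider the matrix $\big(m(M^{*-j}(\lambda_a-\lambda_b))\big)$ indexed by
those $a,b$ with $j_a=j_b=j$. By \eqref{eq3.1} it is triangular with ones
on the diagonal, and it is a sum of $r$ matrices of rank one. So the $j_i$
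take at least $K\lceil n/L\rceil$ different values. Hence there are an
integer $t\ge1$ and a set $\mathcal I$ of $K$ indices such that the
numbers $j_i$, $i\in\mathcal I$, are distinct and lie in $(t-L,t]$.

(ii) Next we pass to one component of their common zero set. Put
$x_\lambda=\ee(M^{*-t}\lambda)$ and $y_i=\ee(-M^{*-j_i}\lambda_i)$. By
\eqref{eq3.1}, the points $x_\lambda$, $\lambda\in\Lambda_k$, lie in
\[
X=\{x\in G:P(y_i\sigma^{t-j_i}(x))=0\text{ for all }i\in\mathcal I\}.
\]
Since $0\le t-j_i<L$, after multiplication by monomials these are $K$
polynomial equations of degree at most $e^{C_2L}$, where $C_2$ depends
only on $M$ and $m$. By B\'ezout's inequality, the number of irreducible
components of $X$, of all dimensions, is at most $e^{C_2KL}$. So there are
a component $V$ and a nonempty set $\Lambda'\subset\Lambda_k$ with
\begin{equation}\label{eq3.2}
x_\lambda\in V\quad(\lambda\in\Lambda'),\qquad
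\#\Lambda'\ge(2n)^{-k}e^{-C_2KL}\,\#\Lambda.
\end{equation}
Proposition \ref{pr2.5} gives $U\in\mathcal U$ and $i\in\mathcal I$ such
that $V$ lies in a coset of $H_U$ on which $P(y_i\sigma^{t-j_i}(x))$
vanishes identically. If $u\in U\cap\Z^d$, then $M^tu\in U\cap\Z^d$, and
therefore $e^{2\pi i\langle u,\lambda\rangle}=x_\lambda^{M^tu}$ is
constant on $\Lambda'$. Thus $\Lambda'$ is $U$-integral.

(iii) We claim that $U\not\subset U_0$. Fix $\lambda\in\Lambda'$ and let
$\xi=\lambda-\lambda_i$. The orthogonal complement $U^\perp\subset\R^d$ is
invariant under $M^*$. So for $v\in U^\perp$, the point
$\ee(M^{*-t}(\lambda+v))$ belongs to $x_\lambda H_U$. It follows that
$m(M^{*-j_i}(\xi+v))=0$, and hence
\begin{equation}\label{eq3.3}
\xi+U^\perp\subset\mathcal Z(\hat\mu).
\end{equation}
Suppose that $U\subset U_0$. Both $\lambda$ and $\lambda_i$ lie in the
$U_0$-integral set $\Lambda$, so $u\mapsto\langle u,\xi\rangle$ maps
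$U\cap\Z^d$ into $\Z$. As $U\cap\Z^d$ is a direct summand of $\Z^d$, there
is $z\in\Z^d$ with $\langle u,z\rangle=\langle u,\xi\rangle$ for all
$u\in U$. Then $z\in\xi+U^\perp$, and \eqref{eq3.3} gives $\hat\mu(z)=0$,
contrary to the hypothesis. This proves the claim.

(iv) Let $U_1=U_0+U\in\mathcal U$, so that $U_1\supsetneq U_0$. Since
$\mathcal U$ is finite, the index of $(U_0\cap\Z^d)+(U\cap\Z^d)$ in
$U_1\cap\Z^d$ is at most a constant $b$. The characters
$u\mapsto e^{2\pi i\langle u,\lambda\rangle}$, $\lambda\in\Lambda'$, all
agree on the smaller group, so they have at most $b$ different
restrictions to the larger one. Hence $\Lambda'$ has a $U_1$-integral
subset with at least $\#\Lambda'/b$ elements. In view of \eqref{eq3.2}, it
remains to choose $C_1$ with $b(2n)^ke^{C_2KL}\le E_n$ for all $n\ge2$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th1.1}]
(i) Here $M$ is the original matrix. Choose $z\in\Z^d$ and $s\ge1$ with
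$m_D(M^{*-s}z)=0$, and let $\Lambda$ consist of all finite sums
$\sum_{i\ge0}\varepsilon_iM^{*si}z$ with $\varepsilon_i\in\{0,1\}$.
Suppose that two coefficient sequences first differ at the index $i$. The
difference of the two sums is $\xi=M^{*si}(\pm z+M^{*s}w)$ with
$w\in\Z^d$, and
\[
m_D(M^{*-s(i+1)}\xi)=m_D(\pm M^{*-s}z)=0,
\]
because $m_D(-x)=\overline{m_D(x)}$. Thus the sums are distinct and
$\Lambda$ is orthogonal. The $2^n$ sums with $\varepsilon_i=0$ for
$i\ge n$ lie in a ball of radius $C_3^n$ for a constant $C_3>1$. This
proves (i).

(ii) Assume \eqref{eq2.1}. We claim that a set of depth $n\ge2$ has fewer
than $E_n^{d+1}$ elements. Otherwise, since every set is $\{0\}$-integral,
we could apply Proposition \ref{pr3.1} to a finite subset $d+1$ times in
succession. This would give subspaces
\[
\{0\}\subsetneq U_1\subsetneq\dots\subsetneq U_{d+1}\subset\Q^d,
\]
which is impossible. The bound for $N_\mu(R)$ now follows from
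\eqref{eq2.2}. Finally $\#(\Lambda\cap B(x,R))\le N_\mu(2R)$ for every
orthogonal set $\Lambda$, so $\dim_B\Lambda=0$.
\end{proof}

\begin{proof}[The proof of Corollary \ref{th1.2}]
Suppose that $\hat\mu(z)=0$ with $z\in\Z^d$. Then $m_D(M^{*-j}z)=0$ for
some $j\ge1$. This is a vanishing sum of $\#D$ roots of unity, each of
order dividing $|\det(M)|^j$. By the theorem of Lam and Leung \cite{LL},
the number of terms in a vanishing sum of $N$th roots of unity is a sum of
primes dividing $N$. This contradicts \eqref{eq1.2}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th1.3}]
Assume \eqref{eq2.1}, with $F$ enlarged so that \eqref{eq1.4} holds for
$m$. Let $\Lambda$ be a finite set of depth $n\ge2$. By \eqref{eq2.2} it
is enough to prove that $\#\Lambda\le n^{C}$.

Let $\mathbb T_p\subset\R/\Z$ be the group of elements annihilated by a
power of $p$. It is divisible, so there is a homomorphism
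$\chi:\R/\Z\to\mathbb T_p$ which is the identity on $\mathbb T_p$. For
$\lambda\in\Lambda$ define a homomorphism
\[
f_\lambda:\Z^d\to\mathbb T_p,\qquad
f_\lambda(v)=\chi\big(\langle v,M^{*-n}\lambda\rangle+\Z\big).
\]
By \eqref{eq1.4}, for distinct $\lambda,\lambda'\in\Lambda$ there are
$u\in F$ and $0\le j<n$ such that
\begin{equation}\label{eq3.4}
(f_\lambda-f_{\lambda'})(M^ju)\in(p^{-1}\Z/\Z)\setminus\{0\}.
\end{equation}
Write $\mathcal L_u=\Z[M]u$. Choose one $\kappa$ for which Lemma
\ref{le2.2} holds with $A=M$, for all $u\in F$ and all primes $q\mid p$.
Put $k=\kappa\,\#F+1$.

Suppose that $\Lambda_0\subset\Lambda$ and $F_0\subset F$ are such that
the maps $f_\lambda$, $\lambda\in\Lambda_0$, agree on $\mathcal L_u$ for
each $u\in F_0$, and suppose that $\#\Lambda_0\ge(2pn\,\#F)^k$. As in
\eqref{eq3.1}, we use \eqref{eq3.4} to select, for $1\le i\le k$, a point
$\lambda_i\in\Lambda_{i-1}$, a pair $(u_i,j_i)$ and a set
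$\Lambda_i\subset\Lambda_{i-1}$ with
$\#\Lambda_i\ge\#\Lambda_{i-1}/(2pn\,\#F)$, such that
\[
\lambda\longmapsto(f_\lambda-f_{\lambda_i})(M^{j_i}u_i)
\]
is a nonzero constant on $\Lambda_i$. This forces $u_i\notin F_0$. The
pairs $(u_i,j_i)$ are distinct: if $i<i'$, then $\lambda_{i'}$ and all
points of $\Lambda_{i'}$ lie in $\Lambda_i$, where $f_\lambda(M^{j_i}u_i)$
is constant.

Consequently some $u\in F\setminus F_0$ occurs with more than $\kappa$
different exponents $j_i$. The maps $f_\lambda$, $\lambda\in\Lambda_k$,
agree on the subgroup $\mathcal L'\subset\mathcal L_u$ generated by the
corresponding vectors $M^{j_i}u$. By Lemma \ref{le2.2}, the number of
their restrictions to $\mathcal L_u$ is at most
\[
\#\operatorname{Hom}(\mathcal L_u/\mathcal L',\mathbb T_p)
\le n^{\kappa d\omega},
\]
where $\omega$ is the number of primes dividing $p$. So we can add $u$ to
$F_0$ after shrinking $\Lambda_0$ by a factor of at most
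$Q_n=(2pn\,\#F)^kn^{\kappa d\omega}$.

Starting from $\Lambda_0=\Lambda$ and $F_0=\emptyset$, this step cannot be
carried out $\#F+1$ times. Therefore $\#\Lambda<Q_n^{\#F+1}\le n^C$.
\end{proof}

\section{Some special digit sets and an example}

For digit sets with at most four elements, the hypothesis \eqref{eq1.4} is
automatic.

\begin{cor}\label{co4.1}
If $\#D\in\{2,3,4\}$ and $\gcd(\#D,\det(M))=1$, then
$N_\mu(R)\le(\log R)^C$ for all large $R$.
\end{cor}

\begin{proof}
If two or four complex numbers of modulus one add up to zero, then two of
them have quotient $-1$. If three of them add up to zero, then the
quotient of any two is a primitive cube root of unity. So \eqref{eq1.4}
holds with $F=D-D$, and with $p=2$ or $p=3$ respectively.
\end{proof}

For the Sierpinski digit set $D=\{0,e_1,\dots,e_d\}$, where
$e_1,\dots,e_d$ is the standard basis, Corollary \ref{co4.1} covers
$d\le3$. For larger $d$ we can use Corollary \ref{th1.2}. For instance, if
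$|\det(M)|$ is a power of a prime which does not divide $d+1$, then every
orthogonal set has Beurling dimension zero.

We finish with an example showing that the power of $\log R$ in Theorem
\ref{th1.3} cannot be replaced by a constant, and that the exponent cannot
be chosen independently of $(M,D)$.

\begin{ex}\label{ex4.2}
Let
\[
M=\begin{bmatrix}3&0\\0&5\end{bmatrix},\qquad
D=\left\{\begin{pmatrix}0\\0\end{pmatrix},
\begin{pmatrix}1\\1\end{pmatrix}\right\}.
\]
Then \eqref{eq1.2} holds, and $N_\mu(R)\ge c\log R$ for all large $R$. The
product of $s$ copies of $\mu$ satisfies the hypotheses of Theorem
\ref{th1.3} with $p=2$, and has orthogonal sets of diameter at most $R$
with at least $c_s(\log R)^s$ elements.
\end{ex}

\begin{proof}
Here $m_D(x)=0$ if and only if $x_1+x_2\in\frac12+\Z$. For $k\ge1$ put
$n=2^k$ and
\[
\Lambda=\Big\{\frac{15^n\,l}{2^{k+4}}\,(1,-1)^t:\ l=0,1,\dots,n-1\Big\}.
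\]
A nonzero difference $\xi$ of two points of $\Lambda$ has the same form,
with $l=2^ab$, where $b$ is odd and $0\le a<k$. Take $j=2^{k-a}\le n$. The
sum of the coordinates of $M^{*-j}\xi$ is
\[
2^{a-k-4}\,b\,15^{n-j}(5^j-3^j).
\]
We have $5^2-3^2=2^4$, and $5^i+3^i\equiv2\pmod4$ for even $i$. By
induction, $5^j-3^j$ is an odd multiple of $2^{k-a+3}$. So the sum above
lies in $\frac12+\Z$, and $\Lambda$ is orthogonal. Its diameter is at most
$15^n$. Hence $N_\mu(15^n)\ge n$ whenever $n\ge2$ is a power of two, which
gives the first assertion.

The mask polynomial of the product measure is the product of $s$ copies of
$m_D$, so it satisfies \eqref{eq1.4} with $p=2$. The set $\Lambda^s$ is
orthogonal for this measure, and the second assertion follows.
\end{proof}

\begin{re}
The proofs of the upper bounds in Theorems \ref{th1.1} and \ref{th1.3} use
only that the mask is a $\Z^d$-periodic trigonometric polynomial with
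value $1$ at the origin, and the lower bound uses in addition that its
coefficients are real. Both theorems therefore hold for arbitrary
probability weights in \eqref{eq1.1}.
\end{re}

\begin{thebibliography}{99}

\bibitem{BMZ} E. Bombieri, D. Masser and U. Zannier, Anomalous
subvarieties---structure theorems and applications, Int. Math. Res. Not.
(2007), Art. ID rnm057.

\bibitem{DHL} X.-R. Dai, X.-G. He and C.-K. Lai, Spectral property of
Cantor measures with consecutive digits, Adv. Math. 242 (2013), 187--208.

\bibitem{DHSW} D. E. Dutkay, D. Han, Q. Sun and E. Weber, On the Beurling
dimension of exponential frames, Adv. Math. 226 (2011), 285--297.

\bibitem{DHW} D. E. Dutkay, D. Han and E. Weber, Bessel sequences of
exponentials on fractal measures, J. Funct. Anal. 261 (2011), 2529--2539.

\bibitem{DJ} D. E. Dutkay and P. E. T. Jorgensen, Analysis of
orthogonality and of orbits in affine iterated function systems, Math. Z.
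256 (2007), 801--823.

\bibitem{ES} P. Erd\H os and G. Szekeres, A combinatorial problem in
geometry, Compositio Math. 2 (1935), 463--470.

\bibitem{Hut} J. E. Hutchinson, Fractals and self-similarity, Indiana
Univ. Math. J. 30 (1981), 713--747.

\bibitem{JP} P. E. T. Jorgensen and S. Pedersen, Dense analytic subspaces
in fractal $L^2$-spaces, J. Anal. Math. 75 (1998), 185--228.

\bibitem{Kir} J. Kirby, The theory of the exponential differential
equations of semiabelian varieties, Selecta Math. (N.S.) 15 (2009),
445--486.

\bibitem{LL} T. Y. Lam and K. H. Leung, On vanishing sums of roots of
unity, J. Algebra 224 (2000), 91--109.

\bibitem{Lech} C. Lech, A note on recurring series, Ark. Mat. 2 (1953),
417--421.

\bibitem{Li} J.-L. Li, Non-spectral problem for a class of planar
self-affine measures, J. Funct. Anal. 255 (2008), 3125--3148.

\bibitem{LDL} J.-C. Liu, X.-H. Dong and J.-L. Li, Non-spectral problem for
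the planar self-affine measures, J. Funct. Anal. 273 (2017), 705--720.

\bibitem{Zil} B. Zilber, Exponential sums equations and the Schanuel
conjecture, J. London Math. Soc. (2) 65 (2002), 27--44.

\bibitem{NS} On the non-spectral conjecture for integral self-affine
measures, preprint (2026), arXiv:2612.16350.

\end{thebibliography}

\end{document}
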